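\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{\bf Zhu's algebra, characters and nilpotence\\ without strong generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Zhu's conjecture without assuming finite strong generation.
We show that the character of a simple self-dual vertex operator algebra
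can force the positive-weight Poisson-central elements of its
$C_2$-algebra to be nilpotent. This happens for every rational such
algebra that is a subquotient of a strongly finitely generated vertex
superalgebra. We also construct a vertex algebra with two generators whose
associated variety is a point but which is not $C_2$-cofinite.
\end{abstract}

\section{Introduction}

Huang and Yang \cite{HY} related logarithmic intertwining operators to
modules for Zhu's algebra $A(V)$ and its higher analogues. Finiteness and
convergence theorems for these operators usually rest on another algebra,
the Poisson algebra $R(V)=V/C_2(V)$. One therefore wants to know how much
of $R(V)$ is controlled by $A(V)$. Zhu \cite{Z} conjectured that $R(V)$ is
finite dimensional whenever $V$ is rational.

For algebras of CFT type, much of this conjecture is now known. Liu
\cite{Liu} proved it for strongly finitely generated $V$ with
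$C_1$-cofinite irreducible modules. Dong, Gao, Ren and Zhu \cite{DGRZ}
removed the condition on the modules. Dong, Ren, Xu and Zhu \cite{DRXZ}
settled the unitary case. In general, a rational $V$ is finitely generated
\cite{DZ}, but it is not known to be strongly finitely generated. Two
questions then remain. Is every element of positive weight in $R(V)$
nilpotent? If so, does finite generation of $V$ make $R(V)$ finite
dimensional?

We do not prove Zhu's conjecture. We obtain a partial answer to the first
question, and a negative answer to the second for general vertex algebras.

Our main result, Theorem \ref{main}, assumes neither finite generation nor
unitarity, and places no cofiniteness condition on modules. Suppose that
the character of a simple self-dual $V$ behaves like $e^{G/t}$, with no
decaying prefactor. Then the Euler vector field is Hamiltonian at every
point of the associated variety. In particular, the conformal vector is
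nilpotent in $R(V)$. Rational algebras of moderate growth have such
characters. The growth condition holds for all subquotients of strongly
finitely generated superalgebras, and hence for their cosets, their
orbifolds and their kernels of screening operators.

The strategy is that of \cite{DGRZ}, where this conclusion is obtained for
strongly finitely generated $V$ whose conformal vector is algebraic in
$A(V)$. From that paper we take the vertex algebra attached to a point,
the $\mathfrak{sl}_2$ argument, the comparison of ranks, the use of an
oscillator factor and the differential system for traces. We replace its
estimates from strong generators by a doubling inequality that keeps track
of the number of factors in a product.

The second question is an analogue of the Kurosh problem, which Golod
\cite{Go} answered for associative algebras. Theorem \ref{kurosh} gives a
counterexample with two generators. Thus the description of
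$C_2$-cofiniteness by the associated variety \cite{A} fails if ``strongly
finitely generated'' is weakened to ``finitely generated.'' The example is
neither simple nor conformal, so it does not contradict Zhu's conjecture.

Section 2 collects the notions we need, and Section 3 contains the example.
The doubling inequality is proved in Section 4 and applied to points of the
associated variety in Section 5. Section 6 treats trace functions.
Section 7 contains the main theorem.

\section{Graded vertex algebras and M\"obius algebras}

We work over $\C$ and write $Y(a,z)=\sum_m a_mz^{-m-1}$ and $T=L(-1)$.
A {\it graded vertex algebra} is a vertex algebra
$A=\coprod_{n\in\frac12\N}A_n$ with $A_0=\C\one$ and
$\wt a_mb=\wt a+\wt b-m-1$. We write $L(0)$ for the grading operator and
$\eps:A\to\C$ for the projection to $A_0$. For a graded subspace or
quotient $M$, put
\[
H_M(t)=\sum_n\dim M_n\,e^{-tn}\in[0,\infty]\qquad(t>0).
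\]
Let $C_2(A)$ be the span of the vectors $a_{-2}b$. Then $R(A)=A/C_2(A)$ is
a Poisson algebra, with product induced by $a_{-1}b$ and bracket induced by
$a_0b$. A {\it point} of $A$ is an algebra homomorphism $p:R(A)\to\C$, which
we also view as a functional on $A$.

A {\it M\"obius algebra} is a graded vertex algebra with an operator $L(1)$
of weight $-1$ such that $L(1)\one=0$, $[L(1),T]=2L(0)$ and
\begin{equation}\label{mob}
[L(1),Y(a,z)]=Y\big((L(1)+2zL(0)+z^2T)a,z\big).
\end{equation}

\begin{lemma}\label{crit}
Let $A$ be a graded vertex algebra. Suppose that $L(1)\one=0$ and
$[L(1),a_m]=(2\wt a-m-2)a_{m+1}$ for all $a$ in a set of homogeneous
generators. Then $A$ is a M\"obius algebra.
\end{lemma}
\begin{proof}
The operator $[L(1),T]-2L(0)$ kills $\one$ and commutes with the modes of
the generators, so it is zero. It follows that the difference $X(z)$ of the
two sides of (\ref{mob}) kills $\one$. By the Jacobi identity for
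commutators, $X(z)$ is local with respect to the generating fields.
Induction on the length of a word then gives $X(z)=0$.
\end{proof}

Let $A$ be a M\"obius algebra with $L(1)A_1=0$. For $i>0$ put
$Q_i=A_i\cap\ker L(1)$. Since all weights other than that of $\one$ are
positive, $\mathfrak{sl}_2$ theory gives
$A=\C\one\oplus\coprod_i\C[T]Q_i$, with $T$ injective on the second
summand. Graded $\mathfrak{sl}_2$-submodules decompose in the same way. For
$q,q'\in Q_i$ put $\langle q,q'\rangle=\eps(q_{2i-1}q')$. This form is
symmetric or alternating according to the parity of $2i$. From
$\eps T=\eps L(1)=0$ we obtain
\begin{equation}\label{two}
\eps(Y(T^jq,z)T^{j'}q')=(-1)^j(2i)_{j+j'}\langle q,q'\rangle z^{-2i-j-j'},
\end{equation}
where $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$. The left-hand side
vanishes when $q$ and $q'$ have different weights.

We call $A$ {\it self-dual} if $L(1)A_1=0$ and all these forms are
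nondegenerate. The submodule generated by $u$ is spanned by the vectors
$c_mu$. By skew symmetry, nondegeneracy therefore means that $\ker\eps$
contains no nonzero ideal. So a simple vertex operator algebra of CFT type
with $L(1)V_1=0$ is self-dual. By \cite{Li1} this agrees with the usual
meaning of the term.

\section{A vertex algebra with a nil $C_2$-algebra}

We construct the example from its correlation functions, in the spirit of
\cite{GG} and \cite{R}. Fix an irrational number $\theta\in(0,1)$.

\begin{thm}\label{kurosh}
There is an $\N$-graded M\"obius algebra $K$ with finite-dimensional weight
spaces, generated by two elements of weight $5$, such that every element of
positive weight in $R(K)$ is nilpotent and $\dim R(K)=\infty$.
\end{thm}

For $\alpha=(i,j)\in\N^2$ put $|\alpha|=i+j$ and $\nu(\alpha)=i-\theta j$.
Take $k=|\alpha|$ variables $z_s$, of which $i$ have color $x$ and $j$ have
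color $y$. Set $\nu_s=1$ for color $x$ and $\nu_s=-\theta$ for color $y$.
For a set $S$ of indices put $\nu(S)=\sum_{s\in S}\nu_s$. Let $\ord_S$ be
the order of vanishing along the subspace on which the $z_s$, $s\in S$,
coincide.

Let $\F^\alpha$ be the space of rational functions $f$ that have poles only
on the diagonals, are invariant under color-preserving permutations, and
satisfy
\begin{equation}\label{cut}
\ord_Sf\ge 2\nu(S)^2-4|S|\qquad(|S|\ge2).
\end{equation}
A homogeneous $f$ is given the weight $\deg f+5k$. Its poles have order at
most $8$, so the weight spaces of $\F^\alpha$ are finite dimensional. The
order of $f$ along the full diagonal is at most $\deg f$. Hence
\begin{equation}\label{low}
\F^\alpha_n=0\quad\text{for}\quad n<2\nu(\alpha)^2+|\alpha|.
\end{equation}
This is also clear when $|\alpha|\le1$.

\begin{lemma}\label{exist}
The space $\F^\alpha$ has a nonzero element of weight at most
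$2\nu(\alpha)^2+9|\alpha|$.
\end{lemma}
\begin{proof}
We may assume that $k\ge2$. We use the H\"ormander--Bombieri theorem
\cite[Theorem 4.4.4]{Ho}. If $\varphi$ is plurisubharmonic on $\C^k$ and
$e^{-\varphi}$ is integrable near some point, then there is an entire
function $P\ne0$ with
\[
\int_{\C^k}|P|^2e^{-\varphi}(1+|z|^2)^{-3k}<\infty .
\]
Put $c_{st}=2+2\nu_s\nu_t\ge0$ and take
$\varphi=2\sum_{s<t}c_{st}\log|z_s-z_t|$. Let $c(S)$ be the sum of the
$c_{st}$ over the pairs in $S$, and let $c$ be the sum over all pairs.

Up to a constant, $e^{-\varphi}\ge(1+|z|)^{-2c}$. The homogeneous
components of $P$ are orthogonal on spheres. Hence $P$ is a polynomial of
degree less than $c+2k$.

Near a general point of the $S$-diagonal, $e^{-\varphi}$ is at least a
constant times $\rho^{-2c(S)}$, where $\rho$ is the distance to that
diagonal. Its codimension is $|S|-1$, so integrability gives
$\ord_SP>c(S)-|S|+1$. These conditions define a homogeneous ideal with real
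generators. We may therefore replace $P$ by a nonzero real homogeneous
polynomial with the same bounds.

The function $g=P/\prod_{s<t}(z_s-z_t)^2$ satisfies
\[
\ord_Sg\ge\nu(S)^2-2|S|,\qquad \deg g\le\nu(\alpha)^2+2k .
\]
Sum the images of $g^2$ under the color-preserving permutations. The sum is
positive at a general real point, satisfies (\ref{cut}), and has the
required weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kurosh}]
Let $K^\alpha$ be the graded dual of $\F^\alpha$ and put
$K=\coprod_\alpha K^\alpha$. By (\ref{low}), $K_0=\C\one$ and all weight
spaces are finite dimensional.

Let $e$ be one of the two colors, viewed also as a basis vector of $\N^2$.
Given $f\in\F^{\alpha+e}$, call one variable of color $e$ by the name $z$,
and expand at $z=\infty$ as $f=\sum_mf_mz^{-m-1}$. Each $f_m$ lies in
$\F^\alpha$. For $v\in K^\alpha$ define $(e_mv)(f)=v(f_m)$. Then $e_m$ has
weight $4-m$, and $e(z)=\sum_me_mz^{-m-1}$ is a field that is regular on
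$\one$.

The series $(e(z)e'(w)v)(f)$ and $(e'(w)e(z)v)(f)$ come from two expansions
of the same function. They agree after multiplication by $(z-w)^8$. Let $T$
and $L(1)$ be the transposes of
\[
\sum_s\partial_s\qquad\text{and}\qquad\sum_s(z_s^2\partial_s+10z_s).
\]
These operators preserve (\ref{cut}), since the vector fields are tangent
to the diagonals. We have $[T,e(z)]=\partial e(z)$ and
$[L(1),e(z)]=(z^2\partial+10z)e(z)$. A rational function is determined by
its iterated expansion, so the words in the modes span $K$. By the
existence theorem \cite[Theorem 4.5]{K} and Lemma \ref{crit}, $K$ is a
M\"obius algebra generated by $x$ and $y$. Its products respect the
$\N^2$-grading.

Let $u\in K^\alpha_n$ with $\alpha\ne0$. Then
$(u_{-1})^l\one\in K^{l\alpha}_{ln}$. Since $\theta$ is irrational,
$\nu(\alpha)\ne0$, and so this space is zero for large $l$ by (\ref{low}).
As $R(K)$ is commutative, all its elements of positive weight are
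nilpotent.

Suppose that $R(K)$ is finite dimensional. Then only degrees with
$|\alpha|\le D$ occur in it, for some $D$. The associated graded of $K$ for
Li's filtration is a commutative differential algebra generated by $R(K)$
\cite{Li2}, and it has the same graded dimensions as $K$. For
$u,u'\in R(K)$ we have
\[
\binom{2l}{l}\partial^lu\,\partial^lu'
=\partial^{2l}(uu')-\sum_{i\ne l}\binom{2l}{i}\partial^iu\,\partial^{2l-i}u'.
\]
Applied to a monomial $\partial^{l_1}u_1\cdots\partial^{l_r}u_r$, this
identity either lowers $r$ or raises $\sum l_i^2$, while fixing $\sum l_i$.
So the monomials with distinct $l_i$ span, as in \cite{GN}. Hence
$K^\alpha_n\ne0$ implies $n\ge r(r-1)/2$ for some $r\ge|\alpha|/D$.

For $\alpha=(\lfloor\theta j\rfloor,j)$, Lemma \ref{exist} gives
$K^\alpha_n\neq0$ for some $n\le9|\alpha|+2$. This is a contradiction when
$j$ is large.
\end{proof}

\section{A doubling inequality}

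In this section $A$ is a self-dual M\"obius algebra. For a graded subspace
$E\subset\coprod_iQ_i$, put $M(E)=\C\one\oplus\C[T]E$. We call $E$ {\it
nondegenerate} if the restriction of $\langle\cdot,\cdot\rangle$ to it is
nondegenerate.

\begin{lemma}\label{double}
Let $E$ be nondegenerate, with finite-dimensional weight spaces. Let $N$ be
the span of the vectors $a_mb$ with $a,b\in M(E)$. There is a nondegenerate
$E'$ such that $M(E')\subset N$ and
\[
H_{M(E)}(t)^2\le2H_{M(E')}(t/2).
\]
\end{lemma}
\begin{proof}
The space $N$ is an $\mathfrak{sl}_2$-submodule, so $N=M(E'')$ for some
$E''$. Let $E'$ be a graded complement to the radical $E^0$ of the form on
$E''$. Let $\pi:N\to M(E')$ be the projection with kernel $\C[T]E^0$. Put
$M=M(E)$. We shall prove that
\begin{equation}\label{count}
\dim(M\otimes M)_{\le d}\le2\dim M(E')_{\le2d}\qquad(d\ge0).
\end{equation}
The lemma follows on multiplying by $te^{-td}$ and integrating over $d$.

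Let $\eta=w\otimes w'$ and $\xi=u\otimes u'$ be products of homogeneous
vectors of $M$, of total weights $s,s'\le d$. Evaluate the rational function
\[
\eps(Y(w,z_1)Y(w',z_2)Y(u,z_3)Y(u',z_4)\one)
\]
at $(y,-y,1,-1)$, and call the result $\Phi(y)$. Its poles at $y=\pm1$ have
order at most $s+s'$.

Let $\xi_n\in N$ be the weight $n$ component of $e^{-T}Y(u,2)u'$. For
$v\in N$, let $\lambda(\eta,v)$ be the value at $(1,-1)$ of the rational
function $\eps(Y(w,z_1)Y(w',z_2)v)$. By associativity and (\ref{two}),
$\lambda(\eta,v)$ depends only on $\pi v$. Define $\eta_n$ and
$\lambda(\xi,v)$ in the same way. The expansions of $\Phi$ at $\infty$ and
at $0$ are, respectively,
\begin{equation}\label{exp}
\sum_{n\ge0}\lambda(\eta,\pi\xi_n)y^{-s-n}
\qquad\text{and}\qquad
\sum_{n\ge0}\lambda(\xi,\pi\eta_n)y^{n-s}.
\end{equation}

Let $\beta(\eta,\xi)$ be the coefficient of $(y-1)^{-2s}$ in the Laurent
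expansion of $\Phi$ at $1$, and extend $\beta$ bilinearly. With
$k=\lfloor2d\rfloor$, the function
$P=y^{\lfloor s\rfloor}(y^2-1)^k\Phi$ is a polynomial of degree at most
$2k$. Its coefficients of degree at least $k$ are determined by the terms
with $n\le k$ in the first series of (\ref{exp}). Its other coefficients
are determined by the terms with $n\le k$ in the second series. Therefore
\[
\beta(\eta,\xi)=\sum_{n\le2d}\lambda(\gamma_{s,n}\eta,\pi\xi_n)
+\sum_{n\le2d}\lambda(\xi,\gamma'_{s,n}\pi\eta_n),
\]
with scalars $\gamma_{s,n},\gamma'_{s,n}$ depending only on $s$, $n$ and
$k$. The first sum factors through $M(E')_{\le2d}$ in the variable $\xi$,
and the second does so in the variable $\eta$. Hence the rank of $\beta$ is
at most $2\dim M(E')_{\le2d}$.

It remains to show that $\beta$ is nondegenerate. It vanishes when $s'<s$,
so its matrix is block triangular. When $s'=s$, only the vacuum terms
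contribute at $y=1$, and
\[
\beta(\eta,\xi)=\eps(Y(w,1)u)\,\eps(Y(w',-1)u').
\]
By (\ref{two}) this block splits according to the weights $i_1,i_2$ of the
underlying vectors of $E$. Up to signs of rows and columns, each piece is
the tensor product of the two forms on $E$ with the matrix
\[
\big((2i_1)_{j_1+j_1'}(2i_2)_{j_2+j_2'}\big),\qquad
j_1+j_2=j_1'+j_2'=s-i_1-i_2.
\]
This is the Gram matrix of the monomials $x_1^{j_1}x_2^{j_2}$ for a product
of two gamma distributions, so it is invertible. If a tensor factor is
$\one$, the corresponding matrix is a nonzero scalar. This proves
(\ref{count}).
\end{proof}

\begin{cor}\label{fekete}
If $g=\limsup_{t\to0}t\log H_A(t)$ is finite, then $H_A(t)\le2e^{g/t}$ for
all $t>0$.
\end{cor}
\begin{proof}
Apply the lemma with $M(E)=A$. It gives
$(H_A(t)/2)^{2^j}\le H_A(t/2^j)$ for all $j$. Take logarithms and let
$j\to\infty$.
\end{proof}

\begin{prop}\label{osc}
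Suppose that $H_A(t)\le2e^{G/t}$ for all $t>0$, and that some nonzero
$x\in A_1$ satisfies $x_0=0$. Then $H_A(t)=O(\sqrt t\,e^{G/t})$ as $t\to0$.
\end{prop}
\begin{proof}
Choose $y\in A_1$ with $\langle x,y\rangle=1$, taking $y$ proportional to
$x$ if $\langle x,x\rangle\ne0$. Then $[x_m,y_n]=m\delta_{m+n,0}$. Put
\[
B=\{u\in A\mid x_mu=0\text{ for }m\ge0\},\qquad I=\sum_{m<0}x_mA,\qquad
\Pi(t)=\prod_{n\ge1}(1-e^{-nt})^{-1}.
\]
Both $B$ and $I$ are $\mathfrak{sl}_2$-submodules, and $B$ is a subalgebra.

The operators $x_m$, $m>0$, commute with each other. If every product of
$l+1$ of them kills $u$, then every product of $l$ of them sends $u$ into
$B$. Any finitely supported family of such values is attained by ordered
monomials of degree $l$ in the $y_n$, $n<0$, applied to $B$. Induction on
$l$ gives
\begin{equation}\label{pbw}
A=\coprod_{\mathbf y}\mathbf yB,\qquad H_A=\Pi H_B,
\end{equation}
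where $\mathbf y$ runs through these ordered monomials.

For $m<0$ we have $\eps x_m=0$, and therefore
\[
\eps(Y(u,z)x_mb)=-\sum_{j\ge0}\binom mjz^{m-j}\eps(Y(x_ju,z)b).
\]
The polynomials $\binom mj$ in $m$ are linearly independent. So $B$ is the
orthogonal complement of $I$ for the pairing (\ref{two}). Consequently
$H_B=H_{A/I}$, and $C=B/(B\cap I)$ is a self-dual M\"obius algebra.

If $\langle x,x\rangle\ne0$, then $B\cap I=0$ and $H_A=\Pi H_C$. Otherwise
the $x_m$ with $m<0$ preserve $B$ and commute with each $\mathbf y$. Then
(\ref{pbw}) gives $I=\coprod_{\mathbf y}\mathbf y(B\cap I)$. Hence
$H_B=H_{A/I}=\Pi H_C$ and $H_A=\Pi^2H_C$.

Thus $H_A=\Pi^\kappa H_C$ with $\kappa=1$ or $2$. Since
$\Pi(t)\sim\sqrt{t/2\pi}\,e^{\pi^2/6t}$, Corollary \ref{fekete} gives
$H_C(t)\le2e^{(G-\kappa\pi^2/6)/t}$. The result follows.
\end{proof}

\section{M\"obius algebras from points}

Let $V$ be a simple self-dual vertex operator algebra of CFT type. Assume
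that
\[
G=\limsup_{t\to0}t\log H_V(t)<\infty .
\]
Fix a point $p$ and put $B_m(a,b)=p(a_mb)$. Since $pT=0$, we have
\begin{equation}\label{BT}
B_m(a,Tb)=mB_{m-1}(a,b)=-B_m(Ta,b).
\end{equation}
Following \cite[Section 3]{DGRZ}, for $r\ge1$ set
\[
E_r=\{a\in V\mid p(Y(a,z)b)\in z^{-r}\C[z^{-1}]\text{ for all }b\in V\}.
\]
Then $E_1=\ker p$. Let $\G^s$ be the span of the words
\[
a^1_{m_1}\cdots a^k_{m_k}\one,\qquad a^j\in E_{r_j},\qquad
\sum_j(r_j/2-m_j-1)\ge s .
\]
We have $\G^s=V$ for $s\le0$ and $T\G^s\subset\G^{s+1}$. The iterate formula
and induction on the length of a word give
$(\G^s)_m\G^{s'}\subset\G^{s+s'-m-1}$.

The next lemma is \cite[Lemma 3.2]{DGRZ}. We recall the proof, which does
not use strong generators.

\begin{lemma}\label{sl2}
Let $a^j\in E_{r_j}$. Let $f$ be a nonzero homogeneous component of
$p(Y(a^1,z_1)\cdots Y(a^k,z_k)\one)$, of degree $-D$. Then
$2D\ge\sum_jr_j$. If equality holds, then
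$\sum_j(z_j^2\partial_j+r_jz_j)f=0$.
\end{lemma}
\begin{proof}
Multiply the series by $\Delta=\prod_{i<j}(z_i-z_j)^L$, with $L$ so large
that the fields may be permuted. Putting the $j$th field last, and then
first, shows that the product is a polynomial of degree at most
$d_j=(k-1)L-r_j$ in $z_j$. It is translation invariant because $pT=0$.

Polynomials with these degree bounds form a finite-dimensional
$\mathfrak{sl}_2$-module, and $\Delta f$ is a lowest weight vector in it.
Hence $2\deg(\Delta f)\le\sum_jd_j$. If equality holds, then $\Delta f$ is
also killed by $\sum_j(z_j^2\partial_j-d_jz_j)$. Dividing by $\Delta$ gives
both assertions.
\end{proof}

The lemma shows that $p(\G^s)=0$ for $s>0$, so that $\G^{1/2}=\ker p$. Thus
$\coprod_s\G^s/\G^{s+1/2}$ is a graded vertex algebra whose functional
$\eps$ is induced by $p$. Let $A$ be its quotient by the largest ideal
contained in $\ker\eps$. It is generated by the classes of the $a\in E_r$,
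taken in weight $r/2$.

\begin{prop}\label{IR}
The algebra $A$ is a self-dual M\"obius algebra, and
\[
H_V(t)\le H_A(t)\le2e^{G/t}\qquad(t>0).
\]
Moreover, each form $B_m$, $m\ge0$, has finite rank.
\end{prop}
\begin{proof}
{\it The M\"obius structure.} Define $L(1)$ on formal words by $L(1)\one=0$
and $[L(1),a_m]=(r-m-2)a_{m+1}$ for a generator $a$ of weight $r/2$. The
equality case of Lemma \ref{sl2} says that $\eps(L(1)w)=0$ for every word
$w$. Suppose that a combination $u$ of words vanishes in $A$, and let $X$ be
a product of modes of generators. Then
\[
\eps(XL(1)u)=\eps(L(1)Xu)-\eps([L(1),X]u)=0 .
\]
So $L(1)u$ vanishes in $A$, and $L(1)$ is well defined. By Lemma \ref{crit}
and the definition of $A$, this algebra is M\"obius and self-dual.

{\it The upper bound.} Let $E^{(0)}\subset\coprod_iQ_i(A)$ be finite
dimensional and nondegenerate. There is a constant $C\ge0$ such that each
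vector of $M(E^{(0)})_n$ has a lift in $\G^n\cap V_{\le n+C}$. Apply Lemma
\ref{double} repeatedly to obtain $E^{(1)},E^{(2)},\dots$. Products of lifts
are lifts of products. Hence each vector of $M(E^{(j)})_n$ has a lift in
$\G^n\cap V_{\le n+2^jC}$.

Lifts of a homogeneous basis are linearly independent. So
\[
\dim M(E^{(j)})_{\le n}\le\dim V_{\le n+2^jC}.
\]
In particular, the lemma does apply at every step. We also get
$H_{M(E^{(j)})}(t)\le e^{2^jCt}H_V(t)$, and therefore
\[
\big(H_{M(E^{(0)})}(t)/2\big)^{2^j}\le H_{M(E^{(j)})}(t/2^j)
\le e^{Ct}H_V(t/2^j).
\]
As $j\to\infty$ the constant $C$ disappears, leaving
$H_{M(E^{(0)})}(t)\le2e^{G/t}$. Every finite-dimensional graded subspace of
$\coprod_iQ_i(A)$ lies in a finite-dimensional nondegenerate one. Thus
$H_A(t)\le2e^{G/t}$.

{\it The lower bound.} Let $u_r$ be the rank of $B_{r-1}$ on
$E_r\times E_r$. The classes of elements of $E_r$ lie in $Q_{r/2}(A)$, and
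$B_{r-1}$ is their pairing there. So $u_r\le\dim Q_{r/2}(A)<\infty$.

Put $e_r=\dim E_r/E_{r+1}$ and $e_0=0$. We claim that
$e_r\le u_r+e_{r-1}$. The map $a\mapsto B_{r-1}(a,\cdot)$ on $E_r$ has
kernel $E_{r+1}$. By (\ref{BT}), its values vanish on $\C\one+TE_1$. On a
subspace of codimension $u_r$, its values also vanish on $E_r$. For
$r\ge2$, (\ref{BT}) shows that $T$ embeds $E_1/E_{r-1}$ in $E_1/E_r$. By
induction these spaces are finite dimensional, and
$\dim E_1/(E_r+TE_1)=e_{r-1}$. This proves the claim.

By (\ref{BT}), the left kernel of $B_{n-1}$ is $\C\one+E_{n+1}$. Its rank
$\rho_n(p)$ therefore satisfies
\[
\rho_n(p)=e_1+\cdots+e_n\le\sum_{r\le n}(n-r+1)\dim Q_{r/2}(A).
\]
The points $p_s(a)=s^{\wt a}p(a)$ give the same rank for all $s\ne0$, and
$p_0$ is the functional $\eps$ of $V$. Semicontinuity of rank and
(\ref{two}) give
\[
\rho_n(p)\ge\rho_n(\eps)=\sum_{r\le n}(n-r+1)\dim Q_{r/2}(V).
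\]
Multiply these inequalities by $x^n$, where $x=e^{-t/2}$, and sum over $n$.
Then multiply by $(1-x)^2/(1-x^2)$. The result is $H_V(t)-1\le H_A(t)-1$.
\end{proof}

\section{Trace functions}

For homogeneous $a$ of integral weight, write $o(a)=a_{\wt a-1}$, and extend
linearly.

\begin{defn}
{\rm A vertex operator algebra $V$ of CFT type has {\it moderate growth} if
$\dim V_n\le e^{C\sqrt n}$ for some $C$, and if for each $a\in V$ there are
$C_a$ and $k_a$ such that}
\[
|\tr_{V_n}o(a)|\le C_a(n+1)^{k_a}\dim V_n\qquad(n\in\N).
\]
\end{defn}

\begin{prop}\label{subq}
Let $W$ be a strongly finitely generated $\frac12\N$-graded vertex
superalgebra with $W_0=\C\one$. A vertex operator algebra that is a graded
quotient of a graded subalgebra of $W$ has moderate growth.
\end{prop}
\begin{proof}
Fix homogeneous strong generators of positive weights at most $h$. Consider
words in their modes applied to $\one$. Call a word {\it creative} if all
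its indices are negative. Ordered creative words span $W$, which gives
$\dim W_n\le e^{C\sqrt n}$. It now suffices to bound the eigenvalues of
$o(a)$ on $W_n$ by a polynomial in $n$.

The {\it length} $\ell(w)$ of a word is the sum of the weights of the
generators in it. Its {\it height} is the largest weight of a right
subword. We discard words with a right subword of negative weight, since
they vanish. For $L\ge2$, let $\mathcal W$ be the set of words whose height
is at most $L-2h\ell(w)$. The number of modes in such a word, and their
indices, are $O(L)$.

A mode of a creative word of length $\ell$ is a sum of products of modes of
the same generators. Nonnegative indices stand on the right, and the
coefficients are polynomial in the indices. When such a product takes
weight $\alpha$ to weight $\beta$, all intermediate weights are at most
$\max(\alpha+\ell,\beta)$.

Let $w\in\mathcal W$ be noncreative. Move its rightmost mode of nonnegative
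index to the right until it kills $\one$. For generators $a,b$ and $j\ge0$,
the vector $a_jb$ is a fixed combination of creative words of length at most
$\wt a+\wt b-1$. So each commutator lowers the length by at least $1$ and
raises the height by at most $2h$. Thus $w$ is a combination of words in
$\mathcal W$ of length at most $\ell(w)-1$. The absolute values of the
coefficients sum to at most $\Lambda=L^k$, where $k$ depends only on $W$ and
the chosen generators.

Define a norm on $W_n$ by
\[
\|u\|=\inf\Big\{\sum_w|c_w|\Lambda^{\ell(w)}\ \Big|\
u=\sum_{w\text{ creative}}c_ww\Big\}.
\]
Induction on length gives $\|w\|\le\Lambda^{\ell(w)}$ for each
$w\in\mathcal W$ of weight $n$.

Given $a$, take $L=(2h+1)(n+\wt a)+2$. A creative word $w$ of weight $n$ has
length at most $n$. Hence $o(a)w$ is a combination of words in $\mathcal W$
of length at most $\ell(w)+\wt a$, and the absolute values of its
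coefficients sum to at most a polynomial in $n$. So the operator norm of
$o(a)$ on $W_n$ is polynomially bounded.
\end{proof}

\begin{prop}\label{ode}
Let $V$ have moderate growth and central charge $c$, and define $G$ as in
Section 5. Suppose that the class $[\omega]$ is algebraic in $A(V)$. Then
\[
\limsup_{t\to0}H_V(t)e^{-G/t}>0 .
\]
Moreover, $G=\pi^2(c-24h)/6$ for some root $h$ of the minimal polynomial of
$[\omega]$.
\end{prop}
\begin{proof}
We use the normalization of \cite{DLM2}. Put
\[
Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_ma[m]z^{-m-1},\qquad
\tilde\omega=\omega-\tfrac{c}{24}\one,\qquad L[m]=\tilde\omega[m+1].
\]
Let $\mathrm E_{2l}(\tau)$ be the Eisenstein series with constant term
$-\mathrm B_{2l}/(2l)!$, where $\mathrm B_{2l}$ is the Bernoulli number. By
moderate growth, $S(v,\tau)=\tr_Vo(v)e^{2\pi i\tau(L(0)-c/24)}$ converges on
the upper half plane. Zhu's recursion \cite[Section 4.3]{Z}, which is an
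identity of formal series, gives
\begin{gather*}
S(a[0]b)=0,\qquad
S(a[-2]b)+\sum_{l\ge2}(2l-1)\mathrm E_{2l}S(a[2l-2]b)=0,\\
\frac1{2\pi i}\frac{d}{d\tau}S(v)=S(L[-2]v)-\sum_{l\ge1}\mathrm E_{2l}S(L[2l-2]v).
\end{gather*}
For $L[0]v=kv$ put $F(v,\tau)=\tau^{-k}S(v,-1/\tau)$. The transformation
laws of the $\mathrm E_{2l}$ show that $F$ satisfies the same three
identities \cite[Section 5]{DLM2}.

Set $\tau=iL$ with $L\ge1$, and write $Z(L)=H_V(2\pi/L)$. Put $t=2\pi/L$ and
split each trace at $n=(2C/t)^2$. The tail is bounded, so $|F(v,iL)|$ is at
most a polynomial in $L$ times $Z(L)$.

Zhu's two products can be written as
\[
a*b=\operatorname{Res}_z\frac{e^z}{e^z-1}Y[a,z]b,\qquad
a\circ b=\operatorname{Res}_z\frac{e^z}{(e^z-1)^2}Y[a,z]b .
\]
Replacing each $\mathrm E_{2l}(iL)$ by its constant term causes an error
$O(e^{-2\pi L})$. The three identities thus become
\[
F(a\circ b)=O(e^{-L}Z),\qquad
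\frac{d}{dL}F(v)=-2\pi F(\tilde\omega*v)+O(e^{-L}Z).
\]
Let $v_0=\one$ and $v_{j+1}=\tilde\omega*v_j$, and let $r$ be the degree of
the minimal polynomial of $[\omega]$. Then $v_r$ is a combination of
$v_0,\dots,v_{r-1}$ and of circle products. The vector
$y=(F(v_0),\dots,F(v_{r-1}))$ therefore satisfies
\[
y'=My+O(e^{-L}Z).
\]
Here $M$ is a constant matrix with eigenvalues $2\pi(c/24-h)$, where $h$
runs through the roots of that polynomial.

Put $\mu=G/2\pi$. The Laplace transform of $y$ converges for $\Re s>\mu$. By
the differential system, it extends meromorphically to $\Re s>\mu-1$, with
poles only at eigenvalues of $M$. Hence the Laplace transform of the real
part of $F(\one,iL)=e^{\pi c/12L}Z(L)$ is meromorphic there too.

For large $L$ this real part lies between $Z/2$ and $2Z$. Since $Z$ is
nondecreasing, the abscissa of convergence is $\mu$. By Landau's theorem,
the Laplace transform of an eventually positive function is singular at its
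abscissa of convergence. So $\mu$ is a pole. It is therefore an eigenvalue
of $M$, which gives the formula for $G$. Finally, if $Z(L)e^{-\mu L}$ tended
to zero, the transform would be $o((s-\mu)^{-1})$ as $s\downarrow\mu$. This
is impossible at a pole.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $V$ be a simple self-dual vertex operator algebra of CFT type, and put
$G=\limsup_{t\to0}t\log H_V(t)$. Assume one of the following conditions.
\begin{enumerate}
\item[(i)] The number $G$ is finite, and $H_V(t)$ is not
$O(\sqrt t\,e^{G/t})$ as $t\to0$.
\item[(ii)] The algebra $V$ has moderate growth, and $[\omega]$ is algebraic
in $A(V)$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item For every point $p$ there is $b\in V$ such that $p(L(0)a)=p(b_0a)$ for
all $a\in V$.
\item Every homogeneous Poisson-central element of positive weight in $R(V)$
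is nilpotent. In particular, $L(-2)^k\one\in C_2(V)$ for some $k$.
\item The only point at which the Poisson bracket vanishes is $\eps$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{ode}, (ii) implies (i). Assume (i). Fix a point $p$, and
let $A$ be the algebra of Section 5.

Put $J=\omega-p(\omega)\one$. Since $J_0=T$ and $pT=0$, we have $J\in E_2$.
Let $x$ be its class in $A_1$. The mode $x_0$ has weight zero, whereas $T$
raises the filtration degree by one. Hence $x_0=0$. If $x$ were nonzero,
Propositions \ref{IR} and \ref{osc} would give
\[
H_V(t)\le H_A(t)=O(\sqrt t\,e^{G/t}),
\]
contrary to (i). So $x=0$. Pairing $x$ with the class of $a\in E_2$ gives
$p(L(0)a)=B_1(J,a)=0$.

Thus $p\circ L(0)$ vanishes on $\C\one+E_2$, which is the kernel of the
alternating form $B_0$. This form has finite rank by Proposition \ref{IR}.
Therefore $p\circ L(0)=B_0(b,\cdot)$ for some $b$, which proves Part 1. If
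$B_0=0$, then $p\circ L(0)=0$ and so $p=\eps$. This proves Part 3.

Let $a$ be homogeneous of positive weight, with Poisson-central class
$\bar a$. By Part 1, $p(a)=0$ for every point $p$. Suppose that $\bar a$ is
not nilpotent. Then $R(V)[\bar a^{-1}]$ has a maximal ideal. Its residue
field has at most countable dimension over $\C$, so it equals $\C$. This
gives a point with $p(a)\ne0$, a contradiction. The class of $\omega$ is
Poisson central because $\omega_0=T$. This proves Part 2.
\end{proof}

A rational vertex operator algebra of CFT type is simple, and its Zhu
algebra is finite dimensional \cite[Theorem 8.1]{DLM1}. Proposition
\ref{subq} therefore gives the following.

\begin{cor}
Let $V$ be a rational self-dual vertex operator algebra of CFT type. Suppose
that $V$ is a graded subquotient of a strongly finitely generated
$\frac12\N$-graded vertex superalgebra $W$ with $W_0=\C\one$. Then all three
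conclusions of Theorem \ref{main} hold for $V$. If, in addition, the Poisson
bracket of $R(V)$ takes nilpotent values, then the associated variety of $V$
is a point.
\end{cor}

For such $V$, two gaps remain between this corollary and Zhu's conjecture.
We have not excluded points with nonzero Poisson bracket. If they are
excluded, one must still pass from nilpotence to finite dimension, and
Theorem \ref{kurosh} shows that finite generation alone cannot supply that
step.

\end{document}
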